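\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbb}{\mathbf{b}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\mbm}{\mathbf{m}}
\newcommand{\mbr}{\mathbf{r}}
\newcommand{\mbs}{\mathbf{s}}
\newcommand{\mbt}{\mathbf{t}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mbv}{\mathbf{v}}
\newcommand{\mbw}{\mathbf{w}}
\newcommand{\mbg}{\boldsymbol{\gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
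\newcommand{\HOM}{\underline{\operatorname{Hom}}}

\begin{document}

\title[The Auslander-Reiten translate as a shift of degrees]
{The Auslander-Reiten translate on monomial rings as a shift of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brun and Fl{\o}ystad computed the multigraded cohomology, the Betti spaces and
the module structure of the cohomology for all iterates of the Nakayama functor
on a monomial quotient ring. We give a short proof of these three theorems. One
explicit chain map turns the Nakayama functor into a shift of degrees in a
periodic complex, and the multigraded pieces of this complex are simplicial
cochain complexes. The formula for the Betti spaces turns out to be a special
case of the formula for the cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$ and a multidegree $\mbt\in\N^n$, and write
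$S=K[x_1,\dots,x_n]$. The positively $\mbt$-determined modules of E.~Miller
\cite{Mi} are the $\N^n$-graded $S$-modules which stop changing in the $j$'th
direction once degree $t_j$ is reached. They amount to representations of the
poset $[\zero,\mbt]$. The bounded derived category of the finitely generated
ones therefore has a Nakayama functor, which up to translation is the
Auslander-Reiten translate. M.~Brun and G.~Fl{\o}ystad \cite{BF} realized this
functor on complexes as a composite $\Na_1\circ\dots\circ\Na_n$, with one factor
for each variable. They then studied the iterates
$\Na^\mbk_\mbt=\Na_1^{k_1}\circ\dots\circ\Na_n^{k_n}$.

Their main results describe $\Na^\mbk_\mbt(S/I)$, for a monomial ideal $I$, by
the reduced cohomology of simplicial complexes. One theorem gives the multigraded
cohomology, a second the Betti spaces, and a third the action of $S$ on the
cohomology. For $\mbk=\one$ they contain the descriptions of local cohomology due
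to Hochster \cite{Ho}, Takayama \cite{Ta} and Gr\"abe \cite{Gr}.

\medskip
We give a short proof of all three, Theorems \ref{coh}, \ref{betti} and
\ref{mult} below. The proof in \cite{BF}, the only one known to us, writes $S/I$
as a derived limit of interval modules over a poset. It then establishes, case by
case, a natural symmetry for the iterates on interval modules. The resulting
Ext-groups over the poset are identified with the cohomology of order complexes,
and these are deformed to the required simplicial complexes. The Betti spaces and
the module structure each call for further lemmas.

Here we write down the complex $\Na^\mbk_\mbt(C)$ directly, up to
quasi-isomorphism, for an arbitrary $C$. To a complex $L$ of graded modules
annihilated by all $x_j^{t_j+2}$ we attach a complex $X(L)$, built from the
factorizations $x_j^{t_j+2}=x_j^{t_j+1-r}\cdot x_j^{r+1}$. A formula with three
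terms gives a quasi-isomorphism
\[
 \Na_jX(L)\longrightarrow X(L(-\eps_j)),
\]
Proposition \ref{key}. So iterating the Nakayama functor only shifts the degrees
of $L$. When we start from $S/I$, each multigraded piece of the resulting complex
has a basis indexed by the faces of a simplicial complex, and the cohomology and
the multiplication maps can be read off. The Betti spaces of any complex occur as
cohomology of its Nakayama iterates, Corollary \ref{koszul}. This accounts for
the resemblance between the first two theorems, which was pointed out in
\cite{BF}. The periodicity of the Nakayama functor also follows at once.

\medskip
The idea behind $X$ has several sources. Firstly, in one variable it is the
periodic complex of a matrix factorization \cite{Ei}, familiar also from the
homology of $N$-complexes \cite{Ka,DV}. Secondly, it is known that the stable
category of graded $K[x]/(x^{t+2})$-modules is the derived category of a quiver
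of type $A_{t+1}$, and that the Auslander-Reiten translate is a shift of degrees
there. See Yamaura \cite{Yam}, and Iyama, Kato and Miyachi \cite{IKM} for the
corresponding equivalence and periodicity for $N$-complexes. Related pictures
are given by Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} for stable derivators,
and by Futaki and Ueda \cite{FU} for products of quivers of type $A$. Thirdly,
reading a multigraded piece of a Koszul or \v{C}ech complex as a simplicial
cochain complex is Hochster's method. For recent work on the case $\mbk=\one$ see
H\`a and Minh \cite{HM} and Lu \cite{Lu}. What we add is the explicit chain map
in $n$ variables and the deduction of the three theorems from it. No result of
these papers, or of \cite{BF}, is used in the proofs.

\medskip
Section 2 puts the definition of the Nakayama functor in coordinates, and Section
3 states the theorems. The complex $X(L)$ and the chain map are the subject of
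Section 4. In Section 5 we match our parameters with those of \cite{BF}, and in
Section 6 we deduce the theorems. References to numbered statements in \cite{BF}
follow the arXiv version.

\section{The Nakayama functor}

\subsection{Positively $\mbt$-determined modules}

Let $\eps_1,\dots,\eps_n$ be the unit vectors of $\Z^n$ and $\one$ their sum. A
$\Z^n$-graded $S$-module $M$ is \emph{positively $\mbt$-determined} if it
vanishes outside $\N^n$ and $x_j\colon M_\mba\to M_{\mba+\eps_j}$ is bijective
whenever $a_j\ge t_j$. For a monomial ideal $I$, and for $S/I$, this says that
the minimal generators of $I$ have degrees $\le\mbt$.

Since $M_\mba\cong M_{\min(\mba,\mbt)}$ for $\mba\in\N^n$, giving such a module
is the same as giving the spaces $M_\mbr$ for $\mbr\in[\zero,\mbt]$ and commuting
maps $x_j$ between them. We define modules and maps, and test exactness, in these
degrees only. For any $\Z^n$-graded module $M$, we let $p_\mbt^*M$ be the
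positively $\mbt$-determined module which agrees with $M$ on $[\zero,\mbt]$. For
$\zero\le\mba\le\mbb\le\mbt$, the \emph{interval module} $K_\mbt\{\mba,\mbb\}$ is
$K$ on $[\mba,\mbb]$, with identity maps, and is zero on the rest of
$[\zero,\mbt]$.

If $M$ is positively $\mbt$-determined, we write $\overline M$ for its quotient
by the pieces of degree $\not\le\mbt$. Thus $\overline M$ agrees with $M$ on
$[\zero,\mbt]$ and is zero elsewhere.

Complexes are indexed cohomologically and need not be bounded. We put
$(TC)^i=C^{i+1}$ and $C(-\mbk)_\mba=C_{\mba-\mbk}$. The sign $\simeq$ means that
two complexes are joined by a chain of quasi-isomorphisms.

\subsection{The functor in coordinates}

Let $P_j$ be the free resolution $x_j^{t_j+1}S\to S$ of $S/x_j^{t_j+1}S$.
Following \cite[Definitions 2.10 and 2.13]{BF}, for a complex $C$ of positively
$\mbt$-determined modules we put
\[
 \Na_jC=p_\mbt^*\HOM_S(P_j,C(-\eps_j)),\qquad
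 \Na^\mbk_\mbt=\Na_1^{k_1}\circ\dots\circ\Na_n^{k_n}\quad(\mbk\in\N^n).
\]
Let $\mbr\in[\zero,\mbt]$, and let $\hat\mbr$ be $\mbr$ with its $j$'th
coordinate replaced by $t_j$. Identifying $C_{\mbr+t_j\eps_j}$ with
$C_{\hat\mbr}$, the definition reads
\begin{equation}\label{nak}
 (\Na_jC)^i_\mbr=C^i_{\mbr-\eps_j}\oplus C^{i-1}_{\hat\mbr},\qquad
 d(f,g)=(df,\ x_j^{t_j+1-r_j}f-dg).
\end{equation}
The variables act by $x_j(f,g)=(x_jf,g)$, and by $x_l(f,g)=(x_lf,x_lg)$ for
$l\ne j$. Note that $f=0$ if $r_j=0$. As \eqref{nak} is a shifted mapping cone,
$\Na_j$ preserves quasi-isomorphisms and commutes with $T$ up to isomorphism.

\section{Nakayama cohomology of monomial ideals}

Throughout, $I$ is a positively $\mbt$-determined monomial ideal.

\subsection{Simplicial complexes}

Let $\mba,\mbb\in\N^n$ with $\mbb\le\mbt$ and $\mba\le\mbb+\one$. For
$F\subseteq\{1,\dots,n\}$ let $\mbw_\mba^\mbb(F)$ have $j$'th coordinate $b_j+1$
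if $j\in F$, and $a_j$ otherwise. Put
\[
 \Delta_\mba^\mbb=\{F : \mbw_\mba^\mbb(F)\le\mbt \text{ and }
 x^{\mbw_\mba^\mbb(F)}\notin I\}.
\]
This is the simplicial complex $\Delta_\mba^\mbb(S/I;\mbt)$ of \cite{BF}. It may
have no faces at all.

The reduced cochain complex $\widetilde C^*(\Delta)$ over $K$ has a basis element
$F^*$ in degree $|F|-1$ for each face $F$, and coboundary
\[
 F^*\mapsto\sum_{j\notin F}(-1)^{\sigma(F,j)}(F\cup\{j\})^*,\qquad
 \sigma(F,j)=|\{l\in F:l<j\}|,
\]
where non-faces count as zero. If $\Delta=A\cup B$, the Mayer--Vietoris map
$\delta\colon\widetilde H^{i-1}(A\cap B)\to\widetilde H^i(\Delta)$ is the
connecting map of
\[
 0\to\widetilde C^*(\Delta)\to\widetilde C^*(A)\oplus\widetilde C^*(B)
 \to\widetilde C^*(A\cap B)\to0,
\]
where the surjection sends $(z,z')$ to $z'|_{A\cap B}-z|_{A\cap B}$.

\subsection{The parameters}

For integers $0\le r\le t$ define a sequence $s(r,m)$, $m\in\Z$, by
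\[
 s(r,2l-1)=-1+l(t+2),\qquad s(r,2l)=r+l(t+2).
\]
Its terms for $m=-1,0,1,2$ are $-1,\ r,\ t+1,\ r+t+2$. It is strictly
increasing, and $s(r,m+2)=s(r,m)+t+2$. Hence any $t+2$ consecutive integers
include exactly two of its terms, and these are adjacent. We write
$\mbs(\mbr,\mbm)$ for the vector with coordinates $s(r_j,m_j)$, formed with
$t=t_j$.

\begin{defn}\label{param}
Let $\mbk\in\N^n$ and $\mbr\in[\zero,\mbt]$. For each $j$, write the two terms of
the sequence $s(r_j,m)-k_j$ which lie in $[0,t_j+1]$ as
\[
 u_j=s(r_j,\gamma_j)-k_j,\qquad v_j+1=s(r_j,\gamma_j+1)-k_j.
\]
Put $\mbg=(\gamma_1,\dots,\gamma_n)$ and $\gamma=\sum_j\gamma_j$. We call
$(\gamma,\mbu,\mbv)$ the \emph{parameters} of $(\mbk,\mbr)$.
\end{defn}

We have $\zero\le\mbu\le\mbv\le\mbt$. For $k_j\le t_j+1$ the definition gives
\[
 (\gamma_j,u_j,v_j)=
 \begin{cases}
  (0,\ r_j-k_j,\ t_j-k_j)&\text{if }k_j\le r_j,\\
  (1,\ t_j-k_j+1,\ t_j-k_j+r_j+1)&\text{if }k_j>r_j,
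 \end{cases}
\]
which are the values in \cite[Definition 4.7]{BF}.

\subsection{The theorems of Brun and Fl{\o}ystad}

Let $\mbk\in\N^n$ and $\mbr\in[\zero,\mbt]$ be arbitrary.

\begin{thm}\label{coh}
If $(\gamma,\mbu,\mbv)$ are the parameters of $(\mbk,\mbr)$, then for all $i$
\[
 H^i\Na^\mbk_\mbt(S/I)_\mbr\cong\widetilde H^{i-\gamma-1}(\Delta_\mbu^\mbv).
\]
\end{thm}

The Betti spaces of a complex $C$ are $B^i(C)=H^i(P\otimes_SC)$, for $P$ a graded
free resolution of $K$.

\begin{thm}\label{betti}
If $(\gamma+n,\mba,\mbb)$ are the parameters of $(\mbk+\mbt+\one-\mbr,\ \mbt)$,
then for all $i$
\[
 B^i(\Na^\mbk_\mbt(S/I))_\mbr\cong\widetilde H^{i-\gamma-1}(\Delta_\mba^\mbb).
\]
\end{thm}

In \cite[Theorems 4.4 and 4.6]{BF} the parameters are specified through interval
modules. The next proposition shows that they are the same as ours.

\begin{prop}\label{match}
In the notation of Theorems \ref{coh} and \ref{betti} respectively,
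\begin{align*}
 \Na_\mbt^{\mbk+\one}K_\mbt\{\mbt-\mbr,\mbt\}
   &\simeq T^{-\gamma-n}K_\mbt\{\mbt-\mbv,\mbt-\mbu\},\\
 \Na_\mbt^{\mbk+\one}K_\mbt\{\mbt-\mbr,\mbt-\mbr\}
   &\simeq T^{-\gamma-n}K_\mbt\{\mbt-\mbb,\mbt-\mba\}.
\end{align*}
\end{prop}

The last theorem gives the $S$-module structure. For $\mbk\le\mbt+\one$ the
congruence in it is an equality, and the statement is \cite[Theorem 4.10]{BF}.

\begin{thm}\label{mult}
The isomorphisms of Theorem \ref{coh} can be chosen so that the following holds
whenever $\eps_j\le\mbr\le\mbt$. Let $(\gamma,\mbu,\mbv)$ and
$(\gamma',\mbu',\mbv')$ be the parameters of $(\mbk,\mbr)$ and
$(\mbk,\mbr-\eps_j)$, and consider
\[
 x_j\colon H^i\Na^\mbk_\mbt(S/I)_{\mbr-\eps_j}\to H^i\Na^\mbk_\mbt(S/I)_\mbr.
\]
\begin{enumerate}
\item If $k_j\not\equiv r_j\pmod{t_j+2}$, then $\gamma'=\gamma$ and
$\Delta_\mbu^\mbv\subseteq\Delta_{\mbu'}^{\mbv'}$, and $x_j$ is the restriction
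map.
\item If $k_j\equiv r_j\pmod{t_j+2}$, then $\gamma'=\gamma+1$,
$\mbu'=\mbu+(t_j+1-r_j)\eps_j$ and $\mbv'=\mbv+r_j\eps_j$. Moreover
\[
 \Delta_\mbu^\mbv=\Delta_\mbu^{\mbv'}\cup\Delta_{\mbu'}^\mbv,\qquad
 \Delta_{\mbu'}^{\mbv'}=\Delta_\mbu^{\mbv'}\cap\Delta_{\mbu'}^\mbv,
\]
and $x_j$ is $(-1)^{\gamma_1+\dots+\gamma_{j-1}}$ times the Mayer--Vietoris map
\[
 \delta\colon\widetilde H^{i-\gamma-2}(\Delta_{\mbu'}^{\mbv'})\to
 \widetilde H^{i-\gamma-1}(\Delta_\mbu^\mbv).
\]
\end{enumerate}
\end{thm}

\section{The periodic complex}

\subsection{Construction}

Let $L$ be a complex of $\Z^n$-graded $S$-modules annihilated by every
$x_j^{t_j+2}$. To take care of signs, let $Y$ be the $K$-algebra on invertible
generators $y_1,\dots,y_n$ of cohomological degree one, with $y_jy_l=-y_ly_j$ for
$j\ne l$. It has the basis $y^\mbm=y_1^{m_1}\cdots y_n^{m_n}$, $\mbm\in\Z^n$. On
$Y\otimes_KL$ we have left multiplication by $y_j$, the action of $x_j$ on $L$,
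and the operator
\[
 \partial(y^\mbm\otimes z)=(-1)^{m_1+\dots+m_n}\,y^\mbm\otimes d_Lz .
\]
The $x_j$ commute with all these operators, and $\partial$ anticommutes with each
$y_j$. Elements of $y^\mbm\otimes L$ are called \emph{$j$-even} or \emph{$j$-odd}
according to the parity of $m_j$.

\begin{defn}
For $\mbr\in[\zero,\mbt]$ let
\[
 X(L)_\mbr=\bigoplus_{\mbm\in\Z^n}y^\mbm\otimes L_{\mbs(\mbr,\mbm)},\qquad
 d=\partial+d_1+\dots+d_n,
\]
and for $r_j<t_j$ let $\xi_j\colon X(L)_\mbr\to X(L)_{\mbr+\eps_j}$, where
\[
 d_j=\begin{cases}y_jx_j^{t_j+1-r_j}\\ y_jx_j^{r_j+1}\end{cases}
 \quad\text{and}\qquad
 \xi_j=\begin{cases}x_j&\text{on $j$-even elements,}\\
                    1&\text{on $j$-odd elements.}\end{cases}
\]
\end{defn}

The exponents in $d_j$ are the gaps in the sequence $s(r_j,m)$, so $d_j$ maps
$X(L)_\mbr$ to itself. We have $d_j^2=y_j^2x_j^{t_j+2}=0$, and the summands of
$d$ anticommute, so $d^2=0$. Both $\xi_jd_j$ and $d_j\xi_j$ equal
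$y_jx_j^{t_j+1-r_j}$ on $j$-even elements and $y_jx_j^{r_j+2}$ on $j$-odd
elements. Also $\xi_j$ commutes with $\partial$, and with $d_l$ and $\xi_l$ for
$l\neq j$. Thus $X(L)$ is a complex of positively $\mbt$-determined modules, on
which the variables act by the $\xi_j$.

The only term of the sequence $s(r,m)$ in $[0,t]$ is $s(r,0)=r$. So for a complex
$C$ of positively $\mbt$-determined modules,
\begin{equation}\label{start}
 X(\overline C)=C.
\end{equation}

\begin{example}
Let $n=1$ and $0\le k\le t+1$. For a positively $t$-determined module $M$, the
complex $X(\overline M(-k))_r$ is
\[
 \overline M_{r-k}\xrightarrow{\ x^{t+1-r}\ }\overline M_{t+1-k}
 \xrightarrow{\ x^{r+1}\ }\overline M_{t+2+r-k}
\]
in degrees $0,1,2$. At least one of the outer terms is zero.
\end{example}

\subsection{The Nakayama functor as a shift}

All our results come from the following computation.

\begin{prop}\label{key}
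For each $j$ there is a quasi-isomorphism of complexes of $S$-modules
$\pi\colon\Na_jX(L)\to X(L(-\eps_j))$, natural in $L$.
\end{prop}

\begin{proof}
Fix $\mbr\in[\zero,\mbt]$ and drop the index $j$ from $x_j,y_j,r_j,t_j$. By
\eqref{nak}, an element of $(\Na_jX(L))_\mbr$ is a pair $(f,g)$ with
$f\in X(L)_{\mbr-\eps_j}$ and $g\in X(L)_{\hat\mbr}$. Write $f=f_0+f_1$ and
$g=g_0+g_1$ for the $j$-even and $j$-odd parts, and define
\[
 \pi(f,g)=f_0+yg_0-yx^rg_1 .
\]
The identities
\[
 s(r,2l)-1=r-1+l(t+2)=s(t,2l-1)+r,\qquad s(r,2l+1)-1=s(t,2l)
\]
show that this lies in $X(L(-\eps_j))_\mbr$. They also show that
$g_0\mapsto yg_0$ is a bijection onto the odd part of the target. A bijection
onto the even part is given by $f_0\mapsto f_0$ if $r>0$, and by
$g_1\mapsto-yg_1$ if $r=0$. So $\pi$ is surjective. It is bijective for $r=0$,
since then $f=0$.

\smallskip
\emph{The map is $S$-linear.} It commutes with $\xi_l$ for $l\ne j$, as $\xi_l$
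commutes with $x$ and $y$ and preserves $j$-parity. The $j$'th variable sends
$(f,g)$ to $(xf_0+f_1,g)$ in degree $\mbr+\eps_j$, and $\pi$ maps this to
$xf_0+yg_0-yx^{r+1}g_1=\xi_j\pi(f,g)$.

\smallskip
\emph{It is a chain map.} Put $d'=d-d_j$. Since
$\xi_j^{t+1-r}f=x^{t+1-r}f_0+f_1$, the differential \eqref{nak} sends $(f,g)$ to
the sum of $(d'f,-d'g)$ and
\begin{equation}\label{rest}
 \bigl(yx^{t+2-r}f_0+yx^rf_1,\ \ x^{t+1-r}f_0+f_1-yxg_0-yx^{t+1}g_1\bigr).
\end{equation}
The operator $d'$ preserves $j$-parity, commutes with $x$ and anticommutes with
$y$. Hence $\pi(d'f,-d'g)=d'\pi(f,g)$. The image of \eqref{rest} under $\pi$ is
\begin{align*}
 &yx^rf_1+y(x^{t+1-r}f_0-yx^{t+1}g_1)-yx^r(f_1-yxg_0)\\
 &\qquad=yx^{t+1-r}(f_0-yx^rg_1)+yx^{r+1}(yg_0)\ =\ d_j\pi(f,g).
\end{align*}

\smallskip
\emph{Its kernel is acyclic.} We may assume $r>0$. The $j$-odd parts of
$X(L)_{\mbr-\eps_j}$ and $X(L)_{\hat\mbr}$ are one and the same space $W$. For
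$w\in W$, the pair $(w,0)$ lies in $\ker\pi$, and $d(w,0)=(dw,w)$. Let $(f,g)$ be
a cocycle in $\ker\pi$. The odd part of $\pi(f,g)$ is $yg_0$, so $g\in W$. Then
\[
 (f,g)-d(g,0)=(h,0)
\]
is again a cocycle in $\ker\pi$. Now $\pi(h,0)=0$ gives $h\in W$, and
$0=d(h,0)=(dh,h)$ gives $h=0$. So $(f,g)=d(g,0)$ is a coboundary in $\ker\pi$.
\end{proof}

\begin{thm}\label{model}
For every complex $C$ of positively $\mbt$-determined modules and every
$\mbk\in\N^n$ there is a natural quasi-isomorphism
\[
 \Na^\mbk_\mbt C\longrightarrow X(\overline C(-\mbk)).
\]
The same holds with the factors of $\Na^\mbk_\mbt$ composed in any order. In
particular $\Na^\mbk_\mbt\Na^{\mbk'}_\mbt C\simeq\Na^{\mbk+\mbk'}_\mbt C$.
\end{thm}

\begin{proof}
Use induction on the number of factors, starting from \eqref{start}. Given the
map for some composite, apply $\Na_j$, which preserves quasi-isomorphisms, and
follow by the map of Proposition \ref{key} for $L=\overline C(-\mbk)$.
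\end{proof}

Multiplication by the central element $y_j^2$ is an isomorphism from
$T^{-2}X(L)$ to $X(L(-(t_j+2)\eps_j))$. So the theorem contains the periodicity
$\Na_j^{t_j+2}C\simeq T^{-2}C$ of \cite[Proposition 2.16]{BF}, first found by
Yanagawa \cite{Yan} for the full Nakayama functor on square free modules. It also
expresses Betti spaces as Nakayama cohomology.

For $F\subseteq\{1,\dots,n\}$ let $\eps_F=\sum_{j\in F}\eps_j$ and
$y^F=y^{\eps_F}$. Then $y_jy^F=(-1)^{\sigma(F,j)}y^{F\cup\{j\}}$ for $j\notin F$.

\begin{cor}\label{koszul}
For every complex $C$ of positively $\mbt$-determined modules and every
$\mbr\in[\zero,\mbt]$,
\[
 B^i(C)_\mbr\cong H^{i+n}(\Na_\mbt^{\mbt+\one-\mbr}C)_\mbt .
\]
\end{cor}

\begin{proof}
Put $\mbk=\mbt+\one-\mbr$. For $m=-1,0,1,2$ the numbers $s(t_j,m)-k_j$ are
\[
 r_j-t_j-2,\quad r_j-1,\quad r_j,\quad r_j+t_j+1 .
\]
Only the middle two can lie in $[0,t_j]$. Therefore
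\[
 X(\overline C(-\mbk))_\mbt=\bigoplus_Fy^F\otimes C_{\mbr-\one+\eps_F},
\]
with differential $\partial+\sum_{j\notin F}y_jx_j$ on the summand $F$. This is
$(Q\otimes_SC)_\mbr$, where $Q=\bigoplus_Fy^FS(\eps_F-\one)$ is the Koszul
cochain complex on $x_1,\dots,x_n$. As $T^nQ$ is a free resolution of $K$, the
claim follows from Theorem \ref{model}.
\end{proof}

\section{Interval modules}

This section serves only to compare the two descriptions of the parameters. The
following computation, which is also made in \cite[Section 6]{BF}, suffices.

\begin{lem}\label{interval}
If $(\gamma,\mbu,\mbv)$ are the parameters of $(\mbk,\mbr)$, then
\[
 \Na^\mbk_\mbt K_\mbt\{\zero,\mbt-\mbr\}\simeq
 T^{-\gamma}K_\mbt\{\mbt-\mbv,\mbt-\mbu\}.
\]
\end{lem}

\begin{proof}
Apply \eqref{nak} to $K_\mbt\{\mba,\mbb\}$. If $b_j<t_j$, the second summand
vanishes. If $b_j=t_j$, we get the inclusion of the interval module with $j$'th
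side $[a_j+1,t_j]$, possibly zero, in the one with $j$'th side $[0,t_j]$. So up
to quasi-isomorphism, $\Na_j$ keeps the other sides and acts on the $j$'th by
\begin{equation}\label{rule}
 [a_j,b_j]\mapsto
 \begin{cases}
  [a_j+1,b_j+1]&\text{if }b_j<t_j,\\
  [0,a_j],\text{ with a translation }T^{-1},&\text{if }b_j=t_j.
 \end{cases}
\end{equation}
On the other hand, raising $k_j$ by one lowers the sequence in Definition
\ref{param} by one. This changes $(\gamma_j,u_j,v_j)$ to $(\gamma_j,u_j-1,v_j-1)$
if $u_j>0$, and to $(\gamma_j+1,v_j,t_j)$ if $u_j=0$. That is the rule
\eqref{rule} for $[a_j,b_j]=[t_j-v_j,t_j-u_j]$. For $\mbk=\zero$ the parameters
are $(0,\mbr,\mbt)$, so the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{match}]
By \eqref{rule},
\begin{align*}
 \Na^\one_\mbt K_\mbt\{\mbt-\mbr,\mbt\}&\simeq T^{-n}K_\mbt\{\zero,\mbt-\mbr\},\\
 K_\mbt\{\mbt-\mbr,\mbt-\mbr\}&\simeq\Na_\mbt^{\mbt-\mbr}K_\mbt\{\zero,\zero\}.
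\end{align*}
Apply $\Na^\mbk_\mbt$ to the first line and $\Na_\mbt^{\mbk+\one}$ to the second,
and collect the factors by Theorem \ref{model}. Now use Lemma \ref{interval} for
$(\mbk,\mbr)$ and for $(\mbk+\mbt+\one-\mbr,\mbt)$ respectively.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{coh}]
Put $M=S/I$. By Theorem \ref{model} we may replace $\Na^\mbk_\mbt(M)$ by
$X(\overline M(-\mbk))$. Its piece in degree $\mbr$ is the sum of the spaces
$y^\mbm\otimes\overline M_{\mbs(\mbr,\mbm)-\mbk}$. By Definition \ref{param},
such a space can be nonzero only if $\mbm=\mbg+\eps_F$ for some $F$. In that case
$\mbs(\mbr,\mbm)-\mbk=\mbw_\mbu^\mbv(F)$, and the space is spanned by
\[
 e_F=y^Fy^{\mbg}\otimes x^{\mbw_\mbu^\mbv(F)} .
\]
This element has cohomological degree $|F|+\gamma$, and it is nonzero exactly
when $F\in\Delta_\mbu^\mbv$. The differential is
\[
 de_F=\sum_{j\notin F}y_jx_j^{v_j+1-u_j}e_F
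     =\sum_{j\notin F}(-1)^{\sigma(F,j)}e_{F\cup\{j\}} .
\]
So $e_F\mapsto F^*$ identifies the complex with
$\widetilde C^*(\Delta_\mbu^\mbv)$, with degrees raised by $\gamma+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
By Corollary \ref{koszul} and Theorem \ref{model},
\[
 B^i(\Na^\mbk_\mbt(S/I))_\mbr\cong
 H^{i+n}\Na_\mbt^{\mbk+\mbt+\one-\mbr}(S/I)_\mbt .
\]
By Theorem \ref{coh}, the right side is
$\widetilde H^{i+n-(\gamma+n)-1}(\Delta_\mba^\mbb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
We use the isomorphisms on cohomology induced by
\begin{equation}\label{normal}
 e_F\mapsto(-1)^{\binom{|F|}2}F^* .
\end{equation}
They differ from those above by a sign depending only on the degree. The
quasi-isomorphism of Theorem \ref{model} is $S$-linear, so we have to compute
$\xi_j$ on the elements $e'_F$ belonging to the degree $\mbr-\eps_j$.

Passing from $\mbr$ to $\mbr-\eps_j$ lowers the terms $s(r_j,m)-k_j$ with $m$
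even by one, and keeps those with $m$ odd. Of the two terms $u_j$ and $v_j+1$,
the one with even index is the residue of $r_j-k_j$ modulo $t_j+2$.

\smallskip
(1) If this residue is nonzero, the term stays in $[0,t_j+1]$. So the vector
$\mbg$ is unchanged. The difference $\mbw_\mbu^\mbv(F)-\mbw_{\mbu'}^{\mbv'}(F)$
is $\eps_j$ if $e'_F$ is $j$-even, and $\zero$ if it is $j$-odd. Hence
$\Delta_\mbu^\mbv\subseteq\Delta_{\mbu'}^{\mbv'}$ and $\xi_je'_F=e_F$. This is
restriction of cochains.

\smallskip
(2) If the residue is zero, then $\gamma_j$ is even, and the terms with indices
$\gamma_j$, $\gamma_j+1$, $\gamma_j+2$ are $0$, $t_j+1-r_j$, $t_j+2$. For
$\mbr-\eps_j$ they become $-1$, $t_j+1-r_j$, $t_j+1$. Thus
\[
 \gamma'_j=\gamma_j+1,\qquad u_j=0,\qquad u'_j=v_j+1=t_j+1-r_j,\qquad v'_j=t_j,
\]
which gives the stated parameters. Write $\Delta=\Delta_\mbu^\mbv$. From
$v'_j=t_j$ and $u'_j=v_j+1$ we get
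\[
 \Delta_\mbu^{\mbv'}=\{F\in\Delta:j\notin F\},\qquad
 \Delta_{\mbu'}^\mbv=\{F:F\cup\{j\}\in\Delta\}.
\]
These are the deletion and the star of $j$. Their union is $\Delta$, and their
intersection is the link of $j$, which for the same two reasons equals
$\Delta_{\mbu'}^{\mbv'}$.

To compute $\delta$, extend a cocycle on the link by zero to the star and take
its coboundary. Only the terms which adjoin $j$ survive, so $\delta$ is induced
by
\[
 G^*\mapsto(-1)^{\sigma(G,j)}(G\cup\{j\})^* .
\]
For $G$ in the link, $e'_G$ is $j$-odd, so $\xi_j$ acts on it as the identity of
$Y\otimes\overline M$. We have
$\mbw_{\mbu'}^{\mbv'}(G)=\mbw_\mbu^\mbv(G\cup\{j\})$ and
\[
 y^Gy^{\mbg+\eps_j}=(-1)^{\gamma_1+\dots+\gamma_{j-1}+|G|}\,y_jy^Gy^{\mbg}.
\]
Therefore
\[
 \xi_je'_G=(-1)^{\gamma_1+\dots+\gamma_{j-1}+|G|+\sigma(G,j)}\,e_{G\cup\{j\}} .
\]
Since $\binom{|G|}2+\binom{|G|+1}2\equiv|G|\pmod 2$, the signs in \eqref{normal}
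cancel the factor $(-1)^{|G|}$. What remains is
$(-1)^{\gamma_1+\dots+\gamma_{j-1}}\delta$.
\end{proof}

\end{document}
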